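\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\adj}{\leftrightarrow}
\newcommand{\nadj}{\nleftrightarrow}
\newcommand{\Si}{S^{iso}}
\newcommand{\Se}{S^{ext}}
\newcommand{\tod}{\stackrel{\mathcal{D}}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Limit laws and sharp Berry--Esseen bounds for isolated and extreme points in hyperbolic random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
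Consider the Poisson hyperbolic random geometric graph in dimension $d\ge2$, with $n$ expected vertices, curvature parameter $\alpha$ and density parameter $\nu$. We find the limit law of the number of isolated points for all values of $d$, $\alpha$ and $\nu$.

For $\alpha\in(1/2,1)$ the fluctuations have order $n^{1/(2\alpha)}$ and are $2\alpha$-stable. For $\alpha=1$ the standardized count is asymptotically normal with variance $1/2$, and for $\alpha>1$ it is asymptotically standard normal. For $\alpha=1/2$ and $\nu$ below an explicit threshold, the count divided by its mean converges to the limit of a random covering martingale. In the remaining cases there are no isolated points with high probability. For every $\alpha\ge1$ we determine the exact order of the Kolmogorov distance to the normal law. The number of extreme points satisfies a central limit theorem with the optimal rate $n^{-1/2}$ for every $\alpha>0$. These results answer questions of Fountoulakis and Yukich.
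\end{abstract}

\section{Introduction and main results}

\subsection{Hyperbolic random geometric graphs}

Fix an integer $d\ge2$ and $\alpha,\nu\in(0,\infty)$. For $n>\nu$ put
\[
k:=d-1,\qquad N:=n/\nu,\qquad R:=\tfrac2k\log N .
\]
We write points of the $d$-dimensional hyperbolic space of curvature $-1$ in polar coordinates $p=(r,u)\in[0,\infty)\times\mathbb S^k$, and let $\sigma$ be the uniform probability measure on $\mathbb S^k$. Let $\cP=\cP_{\alpha,n}$ be the Poisson process on the ball $\{r\le R\}$ with intensity measure
\begin{equation}\label{model}
\lambda(dp):=n\,\frac{\sinh^k(\alpha r)}{\int_0^R\sinh^k(\alpha s)\,ds}\,dr\,\sigma(du).
\end{equation}
Write $p\adj q$ if the hyperbolic distance $d_H(p,q)$ is at most $R$. The \emph{hyperbolic random geometric graph} $\mathcal G_{\alpha,n}$ joins distinct $p,q\in\cP$ when $p\adj q$. For $d=2$ it is the Poisson version of the network model of Krioukov et al.\ \cite{Kri}. For general $d$ see \cite{OY,HOT}.

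\subsection{Main results}

A vertex is \emph{isolated} if it has no neighbour, and \emph{extreme} if it has no neighbour of larger radius. Let $\Si$ and $\Se$ be the numbers of such vertices.

Fountoulakis and Yukich \cite{FY} studied these counts for $d=2$ and $\alpha>1/2$. They showed that $\Var\Si$ has order $n^{3-2\alpha}$, $n\log n$ or $n$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. They proved that the standardized $\Si$ is asymptotically standard normal for $\alpha>1$ but not for $\alpha<1$, and that $\Se$ is asymptotically normal. They asked what happens at $\alpha=1$, whether $\Si$ has a limit law for $\alpha\in(1/2,1)$, and what holds for $d\ge3$. We answer these questions and also treat $\alpha\le1/2$.

Put
\[
\kappa:=\frac{2^k}{k\int_0^\pi\sin^{k-1}x\,dx},\qquad \theta:=\kappa\nu ,
\]
so that $\theta=2\nu/\pi$ when $d=2$. For $\alpha>1/2$ put
\[
\gamma:=\frac{2\alpha\theta}{2\alpha-1},\qquad b:=2\alpha\theta\int_1^\infty e^{-\gamma v}v^{-2\alpha}\,dv .
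\]
Our first result gives the asymptotics of the mean and the variance.

\begin{theorem}\label{T1}
If $\alpha<1/2$, then $\E\Si\le\exp(-cn^{1-2\alpha})$ for some $c>0$ and all large $n$. If $\alpha=1/2$, then $\E\Si=\Theta(n^{1-\theta}/\log n)$. If $\alpha>1/2$, then
\[
\frac{\E\Si}{n}\to\mu:=2\alpha\int_1^\infty e^{-\gamma w}w^{-2\alpha-1}dw,
\qquad
\Var\Si\sim\begin{cases}
v_\alpha\, n^{3-2\alpha}&\alpha\in(\frac12,1)\\
2b^2\,n\log n&\alpha=1\\
v_\alpha\, n&\alpha\in(1,\infty),
\end{cases}
\]
where $v_\alpha\in(0,\infty)$ is given by \eqref{vlow} and \eqref{vhigh}.
\end{theorem}

Three limit laws occur. Let $\cN$ be a standard normal variable. For $\alpha\in(1/2,1)$ let $Z_{2\alpha}$ be the centred $2\alpha$-stable variable with
\[
\E e^{itZ_{2\alpha}}=\exp\int_0^\infty(e^{itz}-1-itz)\,2\alpha z^{-2\alpha-1}dz .
\]
For the third law, let $\Pi$ be a Poisson process on the whole hyperbolic space with intensity
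\[
\Lambda(dx):=\tfrac{\nu k}{2}\,\big(2\sinh(r/2)\big)^k\,dr\,\sigma(du),
\]
and attach to $x=(r,u)$ the cap $C_x:=\{u'\in\mathbb S^k:|u-u'|^2\le4/(1+e^r)\}$. Let $V_t$ be the part of the sphere not covered by the caps of those points of $\Pi$ that have radius at most $t$. Then $W_t:=\sigma(V_t)/\E\sigma(V_t)$ is a non-negative martingale, and we call its almost sure limit $W$.

\begin{theorem}\label{T2}
Let $d\ge2$ and $\alpha,\nu\in(0,\infty)$. The following hold as $n\to\infty$.
\begin{enumerate}
\item[(i)] If $\alpha<1/2$, or if $\alpha=1/2$ and $\theta\ge1$, then $\P(\Si=0)\to1$.
\item[(ii)] If $\alpha=1/2$ and $\theta<1$, then $\Si/\E\Si\tod W$. Moreover $\E W=1$, $\E W^2<\infty$ and $\P(W=0)>0$.
\item[(iii)] If $\alpha\in(1/2,1)$, then
\[
\frac{\Si-\E\Si}{b\,n^{1/(2\alpha)}}\tod-Z_{2\alpha}.
\]
\item[(iv)] If $\alpha=1$, then
\[
\frac{\Si-\E\Si}{b\sqrt{n\log n}}\tod\cN,\qquad\text{and hence}\qquad
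\frac{\Si-\E\Si}{\sqrt{\Var\Si}}\tod\frac{\cN}{\sqrt2}.
\]
\item[(v)] If $\alpha>1$, then $(\Si-\E\Si)/\sqrt{\Var\Si}\tod\cN$.
\end{enumerate}
\end{theorem}

Wherever the limit is normal we find the exact order of the error in the Kolmogorov distance $d_K(X,Y):=\sup_x|\P(X\le x)-\P(Y\le x)|$.

\begin{theorem}\label{T3}
Let $s_n^2:=\Var\Si$ if $\alpha>1$, and $s_n^2:=b^2n\log(n\log n)$ if $\alpha=1$. Then
\[
d_K\Big(\frac{\Si-\E\Si}{s_n},\cN\Big)=\Theta(\omega_n),\qquad
\omega_n:=\begin{cases}
1/\log n&\alpha=1\\
n^{1-\alpha}&\alpha\in(1,\frac32)\\
n^{-1/2}\log n&\alpha=\frac32\\
n^{-1/2}&\alpha\in(\frac32,\infty).
\end{cases}
\]
For every $\alpha\in(0,\infty)$ we have $\Var\Se=\Theta(n)$ and
\[
d_K\Big(\frac{\Se-\E\Se}{\sqrt{\Var\Se}},\cN\Big)=\Theta(n^{-1/2}).
\]
\end{theorem}

The proofs assign to each point a weight $w$, which has a Pareto tail of index $2\alpha$. For $\alpha>1/2$, inserting a point of large weight $w$ destroys about $bw$ isolated points. We show in Section 3 that $\Si$ is close in $L^2$ to the linear statistic that adds up these effects. This gives the stable law. It also explains the factor $1/2$ at $\alpha=1$: weights up to $n$ contribute to the variance, whereas the largest weight in a typical sample has order $\sqrt n$. At $\alpha=1/2$ the points near the origin cover a positive fraction of all directions, and their effects multiply. For Theorem~\ref{T3} we derive a differential equation for the characteristic function. Applying a covariance identity twice gives the rate $n^{-1/2}$ with only three moments of the weight.

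\medskip
\noindent{\bf Remarks.} (i) It was suggested in \cite[Remark (v)]{FY} that, for $\alpha\in(1/2,1)$, a central limit theorem might hold after conditioning on the likely absence of points near the origin. This is not the case. Conditioning on events of probability tending to one does not change the limit in Theorem~\ref{T2}(iii). By convergence of types, no other centring and scaling can then give a non-degenerate normal limit.

\smallskip
\noindent(ii) For $\alpha>1/2$ the expected degree of a point is comparable to its weight. The standardized $\Si$ thus tends to $\cN$ exactly when the limiting weight law has a second moment, and it does so at rate $n^{-1/2}$ exactly when this law has a third moment. Compare \cite[Remark (vi)]{FY}.

\smallskip
\noindent(iii) Theorem~\ref{T2}(iii) and the first limit in Theorem~\ref{T2}(iv) also hold for exactly $n$ independent points. Indeed, adding a point to $j$ independent points changes the count by at most one plus the degree of the new point. By Lemma~\ref{Lmh} this has mean $O(1+j/n)$. The two counts can therefore be coupled at $L^1$ distance $O(\sqrt n)$.

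\smallskip
\noindent(iv) The constants in the expectation formula of \cite{FY} correspond to twice the intensity \eqref{model}. Our $\gamma$ agrees with the expected degrees computed in \cite{GPP,HOT}.

\smallskip
\noindent(v) We do not determine the rates of convergence in Theorem~\ref{T2}(ii) and (iii).

\medskip
\noindent{\bf Notation and terminology.} Throughout, $n$ is large. The constants $c,C\in(0,\infty)$, and those implicit in $O(\cdot)$ and $\Theta(\cdot)$, depend only on $d,\alpha,\nu$ and may change from line to line. We write $\|\cdot\|_q$ for the $L^q(\P)$ norm. For a functional $V$ of $\cP$ we put $V^x:=V(\cP\cup\{x\})$ and $D_xV:=V^x-V$, and we write $D^2_{xy}$ and $D^3_{xyz}$ for the iterated differences. The Mecke formula \cite[Theorem 4.4]{LP} is used freely.

\subsection{Earlier work on $\mathcal G_{\alpha,n}$ and on the methods}

Besides \cite{FY}, the closest work is that of Hirsch, Owada and Tong \cite{HOT}. They prove stable limit theorems, driven by the vertices of highest degree, for star and clique counts in $\mathcal G_{\alpha,n}$. They also point to the failure of the central limit theorem in \cite{FY} as a sign of stable behaviour, but their theorems do not cover isolated points. Related stable limits for the age-dependent random connection model are in \cite{HO}. A normal limit with variance $1/2$ was found for Poisson horospheres in \cite{KRT}.

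For $d=2$, Bode, Fountoulakis and M\"uller \cite{BFM} showed that the graph is connected with high probability if $\alpha<1/2$. They studied $\alpha=1/2$ through a Poisson process on the whole hyperbolic plane, and we take over this idea. Their threshold for connectivity is stated as $\nu=\pi$, while our threshold for isolated points in the model \eqref{model} is $\nu=\pi/2$; we do not use their results. Martingales such as $W_t$, and their second moment analysis, are classical in random covering \cite{Kah,Man,She}.

The central limit theorem for $\Si$ in \cite{FY} uses the second order Poincar\'e inequality of \cite{LPS}. The one for $\Se$ uses dependency graphs, which give the rate $n^{-1/4}$ up to logarithms. Refined second order inequalities appear in \cite{Tra,TY}. The Kolmogorov bounds of \cite{LPS,TY} involve fourth moments of $D_x\Si$, and these give the rate $n^{-1/2}$ only for $\alpha>2$. The isolated points treated in \cite{TY} belong to a different model, with a fixed connection radius. Our differential equation is a Poisson space version of Tikhomirov's method \cite{Tik}.

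\section{Auxiliary results}

\subsection{Approximating a hyperbolic ball}

For points $p=(r_p,u_p)$ and $q=(r_q,u_q)$ define
\[
w_p:=Ne^{-kr_p/2}\in[1,N],\qquad \delta(u_p,u_q):=\tfrac12|u_p-u_q|,\qquad \tau(p,q):=N\delta(u_p,u_q)^k .
\]
We call $w_p$ the \emph{weight} of $p$. The metric $\delta$ is the sine of half the angle between two directions. Let $\Sigma(s)$ be the $\sigma$-measure of a $\delta$-ball of radius $s$. For $s\in[0,1]$ we have $\Sigma(s)=\Theta(s^k)$ and $\Sigma(s)=\kappa s^k(1+O(s^2))$. In particular $\sigma\{u_q:\tau(p,q)\le t\}\le Ct/N$, so every non-increasing $\psi\ge0$ satisfies
\begin{equation}\label{ang}
n\int\psi(\tau(p,q))\,\sigma(du_q)\le C\int_0^N\psi(t)\,dt .
\end{equation}

The law of cosines reads $\cosh d_H=\cosh(r-r')+2\delta^2\sinh r\sinh r'$. Thus points of radii $r,r'$ are adjacent if and only if $\delta\le s(r,r')$, where
\[
s(r,r')^2:=\frac{\cosh R-\cosh(r-r')}{2\sinh r\sinh r'} .
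\]
If $r>0$ is fixed and the weight corresponding to $r'$ tends to $v\in[1,\infty)$, then
\begin{equation}\label{sinf}
s(r,r')^2\to s_\infty(r,v)^2:=\frac{v^{2/k}-e^{-r}}{2\sinh r}.
\end{equation}
Let $K(w,v)$ be the probability that two points of weights $w,v$ with independent uniform directions are adjacent.

\begin{lemma}\label{Lgeo}
\begin{enumerate}
\item[(i)] If $p\adj q$, then $\tau(p,q)\le w_pw_q$.
\item[(ii)] If $x\adj p$ and $x\adj q$, then $w_x\ge\tau(p,q)/(2^k(w_p\vee w_q))$. Here $x$ may equal $p$ or $q$.
\item[(iii)] $K(w,v)=\Theta(1\wedge wv/N)$. If $wv\le N$, then $K(w,v)=\kappa\frac{wv}N\big(1+O((wv/N)^{2/k})\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r,r'$ be the radii corresponding to $w,v$, and put $a:=(wv/N)^{1/k}=e^{(R-r-r')/2}$. If $a\ge1$, then $r+r'\le R$, the points are adjacent whatever their directions, and $\tau\le N\le wv$. Let $a<1$. Factorizing gives
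\[
s(r,r')^2=a^2\cdot\frac{1-e^{-(R+r-r')}}{1-e^{-2r}}\cdot\frac{1-e^{-(R+r'-r)}}{1-e^{-2r'}} .
\]
Since $r\le R+r-r'\le2r$, the first fraction lies in $[(1+e^{-r})^{-1},1]$, and $e^{-r}\le a^2$. The second fraction is treated in the same way. Hence
\begin{equation}\label{sa}
a/(1+a^2)\le s(r,r')\le a .
\end{equation}
This proves (i) and (iii). Part (ii) follows from (i) and the triangle inequality for $\delta$.
\end{proof}

\subsection{Expected numbers of neighbours}

We have $\int_0^R\sinh^k(\alpha s)ds=2^{-k}(\alpha k)^{-1}N^{2\alpha}(1+O(N^{-c}))$. So, for a number $e_n=O(N^{-c})$,
\begin{equation}\label{lam}
\lambda(dp)=(1+e_n)\,nN^{-2\alpha}\alpha k\,(2\sinh\alpha r)^k\,dr\,\sigma(du)=n\varrho(w)\,dw\,\sigma(du),
\end{equation}
where
\[
\varrho(w):=(1+e_n)\,2\alpha w^{-2\alpha-1}\big(1-(w/N)^{4\alpha/k}\big)^k\one(1\le w\le N).
\]
The weights of the neighbours of a point of weight $w$ have intensity $J(w,v):=nK(w,v)\varrho(v)$, which we take to be zero for $v>N$. By Lemma~\ref{Lgeo}(iii), for $w\in[1,N]$, $v\ge1$ and every small enough $c>0$,
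\begin{equation}\label{J}
J(w,v)\le Cwv^{-2\alpha},\qquad J(w,v)=2\alpha\theta\,wv^{-2\alpha}\big(1+O((wv/N)^c)\big).
\end{equation}
(For $wv>N$ the second statement follows from the first.) Also
\begin{equation}\label{Jlow}
J(w,v)\ge cw\qquad\text{for }v\in[1,2].
\end{equation}
Let $B(p):=\{x:r_x\le R,\ x\adj p\}$ and put
\[
m(p):=\lambda(B(p)),\qquad h(p):=\int_{B(p)}e^{-m(x)}\lambda(dx),\qquad f(p):=e^{-m(p)}-h(p).
\]
These depend only on $w_p$, and we also write $m(w)$, $h(w)$, $f(w)$. By \eqref{Jlow}, $m(w)\ge cw$ for every $\alpha>0$. By the Mecke formula,
\[
\E\Si=\int e^{-m}\,d\lambda,\qquad \E D_x\Si=f(x).
\]
Finally, put $\Gamma(p,q):=\lambda(B(p)\cap B(q))$.

\begin{lemma}\label{Lmh}
Let $\alpha>1/2$. Uniformly in $w\in[1,N]$,
\[
m(w)=\gamma w\big(1+O((w/N)^c)\big),\qquad h(w)=bw\big(1+O((w/N)^c)\big).
\]
In particular $|f(w)|\le Cw$. Moreover $\Gamma(p,q)\le C(w_pw_q)^{2\alpha}(1+\tau(p,q))^{1-2\alpha}$.
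\end{lemma}

\begin{proof}
For $m$, integrate \eqref{J} in $v$, taking $c<2\alpha-1$. It follows that $|e^{-m(v)}-e^{-\gamma v}|\le CN^{-c}e^{-cv}$ for $v\le N$. Inserting this and \eqref{J} into $h(w)=\int J(w,v)e^{-m(v)}dv$ gives the estimate for $h$. If $w_p\le w_q$, then Lemma~\ref{Lgeo}(ii) and \eqref{J} give
\[
\Gamma(p,q)\le\int_{1\vee(\tau/(2^kw_q))}^\infty J(w_p,v)\,dv\le Cw_p(1+\tau/w_q)^{1-2\alpha},
\]
which implies the last claim.
\end{proof}

\section{Preparing for the proof of Theorem \ref{T1}}

In this section $\alpha>1/2$. Two points $p\nadj q$ are both isolated with probability $e^{-m(p)-m(q)+\Gamma(p,q)}$. This gives the covariance formula, also used in \cite{FY},
\begin{equation}\label{cov}
\Var\Si=\E\Si+\iint e^{-m(p)-m(q)}\big(\one(p\nadj q)e^{\Gamma(p,q)}-1\big)\,\lambda(dp)\lambda(dq).
\end{equation}
We compare $\Si$ with its projection on the first Wiener--It\^o chaos,
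\[
I:=\sum_{x\in\cP}f(x)-\int f\,d\lambda .
\]

\begin{lemma}\label{Lproj}
We have
\[
\Var(\Si-I)=\Var\Si-\int f^2d\lambda\le Cn\int_0^N(1+t)^{2-4\alpha}dt .
\]
The right side is $O(n)$ if $\alpha>3/4$, and $o(n^{1/\alpha})$ if $\alpha\in(1/2,1)$.
\end{lemma}

\begin{proof}
The Mecke formula gives $\Cov(\Si,I)=\int f(x)\,\E D_x\Si\,\lambda(dx)=\int f^2d\lambda=\Var I$, and the equality follows. Since $e^{-m}h\le C$, Fubini's theorem gives
\[
\int f^2d\lambda\ge\int h^2d\lambda-Cn=\iint e^{-m(p)-m(q)}\Gamma(p,q)\,\lambda(dp)\lambda(dq)-Cn .
\]
Subtract this from \eqref{cov}, and use $e^\Gamma-1-\Gamma\le\Gamma^2e^\Gamma$ and $\Gamma\le(m(p)+m(q))/2$. We obtain
\[
\Var(\Si-I)\le Cn+\iint e^{-c(w_p+w_q)}\Gamma(p,q)^2\,\lambda(dp)\lambda(dq).
\]
Lemma~\ref{Lmh} and \eqref{ang} now give the stated bound. That bound is $O((n+n^{4-4\alpha})\log n)$, and it is $O(n)$ for $\alpha>3/4$. For $\alpha\in(1/2,1)$ we have $1/\alpha>1$ and
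\[
\frac1\alpha-(4-4\alpha)=\frac{(2\alpha-1)^2}{\alpha}>0. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{Proof of expectation asymptotics}

For $\alpha>1/2$, apply Lemma~\ref{Lmh} and dominated convergence to $\E\Si=n\int e^{-m(w)}\varrho(w)dw$.

Let $\alpha<1/2$. By \eqref{lam} the set $\{r\le1\}$ has $\lambda$-measure at least $cn^{1-2\alpha}$. By Lemma~\ref{Lgeo}(iii) every point is adjacent to a fraction at least $c$ of this set. Hence $\E\Si\le n\exp(-cn^{1-2\alpha})$, as required.

Let $\alpha=1/2$. Use \eqref{J} for $v\le N/w$ and $J(w,v)\le CNv^{-2}$ for $v>N/w$. For $v_0\ge1$ this gives
\begin{equation}\label{half}
\int_{v_0}^\infty J(w,v)\,dv=\theta w\log^+\!\Big(\frac N{wv_0}\Big)+O(w).
\end{equation}
In particular $m(w)=\theta w\log(N/w)+O(w)$. For $w\le\sqrt N$ we have $w\log w\le(w-1)(1+\frac12\log N)$, and therefore
\[
\tfrac\theta3(w-1)\log N-C\le m(w)-\theta\log N\le\theta(w-1)\log N+Cw .
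\]
For $w>\sqrt N$ we have $m(w)\ge c\sqrt N$. Integrating in $w$ shows that $\E\Si=\Theta(n^{1-\theta}/\log n)$. It also shows that
\begin{equation}\label{layer}
\int_{\cL}e^{-m}d\lambda\sim\E\Si,\qquad\text{where }\cL:=\{p:w_p\le w_*\},\quad w_*:=1+(\log N)^{-1/2}.
\end{equation}

\subsection{Proof of variance asymptotics}

\emph{The case $\alpha\in(1/2,1)$.} Since $1/\alpha<3-2\alpha$, Lemma~\ref{Lproj} reduces the problem to estimating $\int f^2d\lambda$. For a point $p$ of fixed radius $r>0$, \eqref{sinf} and dominated convergence give
\[
-\frac{f(p)}n\to H(r):=2\alpha\int_1^\infty\Sigma(s_\infty(r,v))\,e^{-\gamma v}v^{-2\alpha-1}dv .
\]
Moreover $|f(p)|/n\le Ce^{-kr/2}$. As $\alpha<1$, \eqref{lam} and dominated convergence show that $n^{2\alpha-3}\int f^2d\lambda$ tends to
\begin{equation}\label{vlow}
v_\alpha:=\nu^{2\alpha}\alpha k\int_0^\infty H(r)^2(2\sinh\alpha r)^k\,dr\in(0,\infty).
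\end{equation}

\emph{The case $\alpha=1$.} By Lemma~\ref{Lmh},
\begin{equation}\label{f2}
f(w)^2\varrho(w)=2b^2w^{-1}\big(1+O(w^{-1}+(w/N)^c)\big),\qquad w\in[1,N].
\end{equation}
With Lemma~\ref{Lproj} this gives $\Var\Si=2b^2n\log n+O(n)$.

\emph{The case $\alpha>1$.} Equip $\mathbb R^k\times[1,\infty)$ with the measure $\lambda_\infty:=dx\,2\alpha w^{-2\alpha-1}dw$. Call $(x,w)$ and $(x',w')$ adjacent if the Euclidean ball of radius $|x-x'|$ has volume at most $\theta ww'$. Let $\Gamma_\infty(p,q)$ be the $\lambda_\infty$-measure of the set of common neighbours of $p$ and $q$.

In \eqref{cov}, fix $u_p$ and use normal coordinates $x\in\mathbb R^k$ at $u_p$, dilated so that $n\sigma$ has density $1$ at $x=0$. This density is at most $1$ and tends to $1$ pointwise. By \eqref{sa}, adjacency converges almost everywhere to the relation just defined. Hence $\Gamma\to\Gamma_\infty$, since by \eqref{J} the common neighbours of weight above $v_0$ contribute at most $Cw_pv_0^{1-2\alpha}$. By Lemmas~\ref{Lgeo}(i) and~\ref{Lmh}, the integrand in \eqref{cov} is bounded in modulus by
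\[
Ce^{-c(w_p+w_q)}(1+|x|^k)^{1-2\alpha}.
\]
This bound is integrable because $\alpha>1$. So $\Var\Si/n$ tends to
\begin{equation}\label{vhigh}
v_\alpha:=\mu+\int_1^\infty\!\!\int e^{-\gamma(w+w_q)}\big(\one((0,w)\nadj q)e^{\Gamma_\infty((0,w),q)}-1\big)\lambda_\infty(dq)\,2\alpha w^{-2\alpha-1}dw .
\end{equation}
The limit is positive, because $\Var\Si\ge\int f^2d\lambda\ge cn$ by Lemmas~\ref{Lproj} and~\ref{Lmh}. \qed

\section{Proof of Theorem \ref{T2}}

Part (i) follows from Theorem~\ref{T1} and Markov's inequality. Parts (iv) and (v) follow from Theorems~\ref{T1} and~\ref{T3}; the latter is proved in Section 6. We prove (iii) and (ii) here.

\subsection{The regime $\alpha\in(1/2,1)$}

Put $a_n:=bn^{1/(2\alpha)}$. By Lemma~\ref{Lproj}, $(\Si-\E\Si-I)/a_n\to0$ in $L^2$. The characteristic function of $I/a_n$ is
\[
\exp\int\big(e^{itf(w)/a_n}-1-itf(w)/a_n\big)\,n\varrho(w)\,dw .
\]
Substitute $w=n^{1/(2\alpha)}z$. For fixed $z>0$ we have $w\to\infty$ and $w/N\to0$. Hence $f(w)/a_n\to-z$ by Lemma~\ref{Lmh}, and the density of $n\varrho(w)dw$ with respect to $dz$ tends to $2\alpha z^{-2\alpha-1}$. For fixed $t$, the integrand is dominated by a multiple of $(z\wedge z^2)z^{-2\alpha-1}$, which is integrable. So $I/a_n\tod-Z_{2\alpha}$, proving (iii). \qed

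\subsection{The regime $\alpha=1/2$}

Let $\theta<1$. By \eqref{lam}, $\lambda=(1+e_n)\Lambda$ on $\{r\le R\}$. The cap $C_x$ is the $\delta$-ball about $u_x$ of radius $s_\infty(r_x,1)=(1+e^{r_x})^{-1/2}$.

\emph{The limit variable.} For $t\in(0,\infty]$ put
\[
M_t(u,u'):=\Lambda\{x:r_x\le t,\ u,u'\in C_x\},\qquad M(t):=M_t(u,u).
\]
Then $W_t=e^{M(t)}\sigma(V_t)$ and $\E W_t^2=\iint e^{M_t(u,u')}\sigma(du)\sigma(du')$. The expansion of $\Sigma$ gives $M(t)=\theta kt/2+O(1)$. A cap containing both $u$ and $u'$ has $r_x\le2\log(2/\delta(u,u'))$, so
\[
e^{M_\infty(u,u')}\le C\delta(u,u')^{-\theta k}.
\]
This is integrable because $\theta<1$. Thus $W_t\to W$ in $L^2$, $\E W=1$ and $\E W^2=\iint e^{M_\infty}d\sigma\,d\sigma$. With positive probability finitely many caps cover the sphere, and then $W=0$.

\emph{The second moment.} Let $S'$ be the number of isolated points lying in $\cL$. By \eqref{layer}, $\E(\Si-S')=o(\E\Si)$, so it suffices to prove that $X_n:=S'/\E S'\tod W$. Let $\pi_n$ be the probability measure $e^{-m}\lambda/\E S'$ on $\cL$. Under $\pi_n$ the direction is uniform and independent of the weight. We have
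\[
\E X_n^2\le\frac1{\E S'}+\iint e^{\Gamma(p,q)}\pi_n(dp)\pi_n(dq),
\]
and $\E S'\to\infty$. Fix $\theta'\in(\theta,1)$. By Lemma~\ref{Lgeo}(ii) and \eqref{half}, for large $n$ and all $p,q\in\cL$,
\[
e^{\Gamma(p,q)}\le C\delta(u_p,u_q)^{-\theta w_*k}\le C\delta(u_p,u_q)^{-\theta'k}.
\]
For fixed directions $u_p\ne u_q$, Lemma~\ref{Lgeo}(ii) confines $B(p)\cap B(q)$ to a ball about the origin whose radius does not depend on $n$. So \eqref{sinf} gives $\Gamma(p,q)\to M_\infty(u_p,u_q)$, uniformly in $w_p,w_q\le w_*$. By dominated convergence,
\begin{equation}\label{sec}
\limsup_{n\to\infty}\E X_n^2\le\E W^2 .
\end{equation}

\emph{Conditioning on the centre.} Fix $t$ and let $\cP_t:=\cP\cap\{r\le t\}$. For large $n$ the sets $\cL$ and $\{r\le t\}$ are disjoint, and the Mecke formula gives
\[
W_{n,t}:=\E[X_n\mid\cP_t]=\int\one(\cP_t\cap B(p)=\emptyset)\,e^{\lambda(B(p)\cap\{r\le t\})}\,\pi_n(dp).
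\]
By \eqref{sinf}, the exponent tends to $M(t)$ uniformly on $\cL$. For a fixed finite configuration, \eqref{sinf} also shows that the integral of the indicator tends to the $\sigma$-measure of the set left uncovered by its caps. Finally, $\cP_t$ converges in total variation to $\Pi\cap\{r\le t\}$. Hence $W_{n,t}\tod W_t$. The variables $W_{n,t}$ are bounded uniformly in $n$, so $\E W_{n,t}^2\to\E W_t^2$. With \eqref{sec} we get
\[
\limsup_{n\to\infty}\E(X_n-W_{n,t})^2=\limsup_{n\to\infty}\big(\E X_n^2-\E W_{n,t}^2\big)\le\E W^2-\E W_t^2 .
\]
The right side tends to $0$ as $t\to\infty$. Since $W_t\to W$, we conclude that $X_n\tod W$. \qed

\section{Proof of Theorem \ref{T3}}

In this section $S$ denotes either $\Si$, with $\alpha\ge1$, or $\Se$, with $\alpha>0$.

We use the following facts from \cite[Chapters 18 and 20]{LP}. Let $P_sV$ be the conditional expectation, given $\cP$, of $V$ evaluated at the union of an $s$-thinning of $\cP$ and an independent Poisson process of intensity $(1-s)\lambda$. Put $Q:=\int_0^1P_s\,ds$. The operator $P_s$ preserves expectations, contracts every $L^q$ norm, and satisfies $D_xP_s=sP_sD_x$. Hence
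\begin{equation}\label{Q}
\E QV=\E V,\qquad\|D^j_{x_1\dots x_j}QV\|_q\le\|D^j_{x_1\dots x_j}V\|_q\quad(j\ge0).
\end{equation}
If $U,V\in L^2(\P)$ and $DU,DV\in L^2(\P\otimes\lambda)$, then
\begin{equation}\label{covid}
\E UV-\E U\,\E V=\E\int D_xU\,QD_xV\,\lambda(dx),\qquad
\E|V-\E V|^2\le\int\E|D_xV|^2\lambda(dx).
\end{equation}
These are the covariance identity and the Poincar\'e inequality. Both extend to complex variables. The integrability conditions hold below, since $\lambda$ is finite and our functionals grow at most polynomially in the number of points.

\subsection{Bounds on the difference operators}

For $\Si$ put $\chi\equiv1$, and for $\Se$ put $\chi(x):=e^{-c_1w_x}$. Define
\begin{align*}
g_1(x)&:=C_1w_x\chi(x),\\
g_2(x,y)&:=C_1(w_x\wedge w_y)\,\chi(x)^2\chi(y)^2\exp\Big(-\frac{c_1\tau(x,y)}{w_x\vee w_y}\Big),\\
g_3(x,y,z)&:=\min\{g_2(x,y),g_2(x,z),g_2(y,z)\}.
\end{align*}
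Note that $g_3(x,y,z)\le g_2(x,y)\le g_1(x)$.

\begin{lemma}\label{LD}
If $c_1$ is small enough and $C_1$ is large enough, then $\|D^j_{x_1\dots x_j}S\|_8\le g_j(x_1,\dots,x_j)$ for $j=1,2,3$ and distinct points $x_1,\dots,x_j$.
\end{lemma}

\begin{proof}
Let $A(p):=B(p)$ for $\Si$, and $A(p):=\{x\in B(p):w_x<w_p\}$ for $\Se$. Call $p\in\cP$ \emph{counted} if $A(p)$ contains no other point of $\cP$. Thus $S$ is the number of counted points, and
\begin{equation}\label{Dj}
(-1)^jD^j_{x_1\dots x_j}S=\sum_{p\text{ counted}}\ \prod_{l}\one(x_l\in A(p))-\sum_{i}\one(\cP\cap A(x_i)=\emptyset)\prod_{l\ne i}\one(x_l\in A(x_i)).
\end{equation}
By \eqref{Jlow}, $\lambda(A(p))\ge cw_p-C$. Hence $\|\one(\cP\cap A(p)=\emptyset)\|_8\le Ce^{-cw_p}$.

Let $Y$ be the number of counted points in $E:=\{p\in B(x):w_p\ge v_0\}$. For $l\le8$, the $l$th factorial moment of $Y$ is at most
\[
\int_{E^l}e^{-\lambda(A(p_1)\cup\dots\cup A(p_l))}d\lambda^l\le\Big(\int_Ee^{-\lambda(A(p))/l}\lambda(dp)\Big)^l\le\big(Cw_xe^{-cv_0}\big)^l,
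\]
where the last step uses \eqref{J}. Since $w_x\ge1$, it follows that $\|Y\|_8\le Cw_xe^{-cv_0}$ with a smaller $c$.

Every point that contributes to \eqref{Dj}, whether a counted $p$ or some $x_i$, lies in $B(x_l)$ for all $l$. For $\Se$ its weight is also at least $\max_lw_{x_l}$. The case $j=1$ follows. For $j\ge2$, take any two of the $x_l$, say $x$ and $y$ with $w_x\le w_y$. By Lemma~\ref{Lgeo}(ii), every contributing point has weight at least $v_0:=\tau(x,y)/(2^kw_y)$. For $\Se$ we may replace $v_0$ by $v_0\vee w_y$. The two bounds above then give $\|D^jS\|_8\le g_2(x,y)$.
\end{proof}

Put $\mu_j:=1+n^{-1}\int g_1^j\,d\lambda$. For $\Se$, both $\mu_2$ and $\mu_3$ are bounded. For $\Si$ we have $\mu_2=O(\log n)$ if $\alpha=1$, $\mu_2=O(1)$ if $\alpha>1$, and $\mu_3=O(1)$ if $\alpha>3/2$.

\begin{lemma}\label{Lint}
For $j=1,2$,
\[
\int g_1(x)^jg_2(x,y)\lambda(dx)\le C\mu_{j+1}g_1(y),\qquad
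\iint g_1(x)g_1(y)g_3(x,y,z)\lambda(dx)\lambda(dy)\le C\mu_2^2\,g_1(z).
\]
Moreover $\Var D_x\Si\le Cw_x\log(ew_x)$ for $\alpha\ge1$, and $\Var\Se=\Theta(n)$ for $\alpha>0$.
\end{lemma}

\begin{proof}
By \eqref{ang}, $n\int g_2(x,y)\sigma(du_x)\le Cg_1(x)g_1(y)$. This gives the first bound. For the second it suffices to show that
\[
n^2\iint g_3(x,y,z)\,\sigma(du_x)\sigma(du_y)\le Cg_1(x)g_1(y)g_1(z).
\]
By rotation invariance, the left side does not depend on which of the three directions is held fixed. So we may assume that $z$ has the smallest weight. Now use $g_3\le(g_2(x,z)g_2(y,z))^{1/2}$ and apply \eqref{ang} twice.

Next, the Poincar\'e inequality and \eqref{ang} give, for $\alpha\ge1$,
\[
\Var D_x\Si\le\int g_2(x,y)^2\lambda(dy)\le C\int_1^\infty(w_x\wedge v)^2(w_x\vee v)v^{-3}dv\le Cw_x\log(ew_x).
\]
The Poincar\'e inequality also gives $\Var\Se\le\mu_2n\le Cn$.

For the lower bound, the projection argument in Lemma~\ref{Lproj} shows that $\Var\Se\ge\int(\E D_x\Se)^2\lambda(dx)$. Put $\ell(w):=2\alpha\theta\int_1^wv^{-2\alpha}dv$. For fixed $w=w_x>1$, by \eqref{Dj}, \eqref{J} and dominated convergence, $\E D_x\Se$ tends to
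\[
e^{-w\ell(w)}-2\alpha\theta w\int_w^\infty v^{-2\alpha}e^{-v\ell(v)}dv\ \ge\ e^{-w\ell(w)}\Big(1-\frac{2\alpha\theta w^{1-2\alpha}}{\ell(w)}\Big).
\]
Here we used $\ell(v)\ge\ell(w)$ for $v\ge w$. As $w\to\infty$ the last fraction tends to $\max\{1-2\alpha,0\}<1$. So the limit is positive for all large $w$, and Fatou's lemma gives $\Var\Se\ge cn$.
\end{proof}

\subsection{A differential equation for the characteristic function}

Let $\eps:=1/s_n$ for $\Si$, and $\eps:=(\Var\Se)^{-1/2}$ for $\Se$. Thus $\eps=\Theta(n^{-1/2})$, except that $\eps=\Theta((n\log n)^{-1/2})$ for $\Si$ with $\alpha=1$. Put $F:=\eps(S-\E S)$ and $\varphi(t):=\E e^{itF}$. For $t>0$ define
\[
\xi_x:=e^{itD_xF}-1,\qquad U_x:=QD_xF,\qquad G_1:=\int\xi_xU_x\,\lambda(dx),\qquad G_2:=\int\xi_y\,QD_yG_1\,\lambda(dy).
\]
Since $D_xe^{itF}=e^{itF}\xi_x$, the covariance identity gives
\[
\varphi'(t)=i\E[Fe^{itF}]=i\E[e^{itF}G_1],\qquad \E[e^{itF}G_1]=\varphi(t)\E G_1+\E[e^{itF}G_2].
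\]
We therefore have two equations:
\begin{align}
\varphi'(t)&=i\E G_1\,\varphi(t)+\zeta_1(t),&|\zeta_1(t)|&\le\|G_1-\E G_1\|_2,\label{ode1}\\
\varphi'(t)&=i(\E G_1+\E G_2)\,\varphi(t)+\zeta_2(t),&|\zeta_2(t)|&\le\|G_2-\E G_2\|_2 .\label{ode2}
\end{align}

\begin{lemma}\label{LG}
We have $|\zeta_1(t)|\le Ct\eps^2\mu_2^{3/2}\sqrt n$. If $\mu_3$ is bounded and $t\eps\le1$, then $|\E G_2|\le Ct^2\eps$ and $|\zeta_2(t)|\le Ct^2\eps^2$.
\end{lemma}

\begin{proof}
We use Lemmas~\ref{LD} and~\ref{Lint}, \eqref{Q}, and the inequalities of H\"older and Minkowski. First,
\[
\|\xi_x\|_8\le t\eps g_1(x),\qquad\|D_y\xi_x\|_8\le t\eps g_2(x,y),\qquad\|U_x^y\|_8\le2\eps g_1(x).
\]
The product rule $D_y(\xi_xU_x)=D_y\xi_x\cdot U_x^y+\xi_xD_yU_x$ then gives
\begin{equation}\label{DG}
\|D_yG_1\|_4\le3t\eps^2\int g_1(x)g_2(x,y)\lambda(dx)\le Ct\eps^2\mu_2\,g_1(y).
\end{equation}
The bound on $\zeta_1$ follows from the Poincar\'e inequality.

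Now let $\mu_3$ be bounded. Then $\mu_2$ is bounded and $\eps=\Theta(n^{-1/2})$. By \eqref{DG}, $|\E G_2|\le Ct^2\eps^3\int g_1^2d\lambda\le Ct^2\eps$. Applying the product rule again,
\[
D^2_{yz}(\xi_xU_x)=D^2_{yz}\xi_x\cdot U_x^{yz}+D_y\xi_x\cdot D_z(U_x^y)+D_z\xi_x\cdot(D_yU_x)^z+\xi_xD^2_{yz}U_x ,
\]
where $U_x^{yz}$ is $U_x$ with both $y$ and $z$ inserted. Here
\[
\|U_x^{yz}\|_8\le4\eps g_1(x),\qquad\|D_z(U_x^y)\|_8\le2\eps g_2(x,z),\qquad\|(D_yU_x)^z\|_8\le2\eps g_2(x,y).
\]
The inequality $|e^{i(a+a'+a'')}-e^{ia}-e^{ia'}+1|\le|a''|+|aa'|$ shows that
\[
\|D^2_{yz}\xi_x\|_4\le t\eps g_3(x,y,z)+t^2\eps^2g_2(x,y)g_2(x,z).
\]
As $t\eps\le1$, we obtain
\[
\|D^2_{yz}G_1\|_{8/3}\le Ct\eps^2\int\Big(g_1(x)g_3(x,y,z)+(1+g_1(x))g_2(x,y)g_2(x,z)\Big)\lambda(dx).
\]
Multiply by $g_1(y)$ and integrate, in the second term first over $y$. Lemma~\ref{Lint} gives
\begin{equation}\label{D2G}
\int g_1(y)\|D^2_{yz}G_1\|_{8/3}\,\lambda(dy)\le Ct\eps^2g_1(z).
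\end{equation}
Finally,
\[
D_zG_2=\int\big(D_z\xi_y\cdot QD_yG_1+\xi_y^z\,D_zQD_yG_1\big)\lambda(dy),\qquad\|\xi_y^z\|_8\le2t\eps g_1(y).
\]
So \eqref{DG} and \eqref{D2G} yield $\|D_zG_2\|_2\le Ct^2\eps^3g_1(z)$. By the Poincar\'e inequality, $|\zeta_2(t)|\le Ct^2\eps^3\sqrt n\le Ct^2\eps^2$.
\end{proof}

The next lemma converts such equations into bounds on $d_K$.

\begin{lemma}\label{Lode}
Let $\omega\in(0,1/8]$ and $T:=1/(8\omega)$. Suppose that on $(0,T]$
\[
\varphi'(t)=(-t+\beta(t))\varphi(t)+\zeta(t),\qquad|\beta(t)|\le\omega(t^{1/2}+t^2).
\]
Put $\Psi(t):=\int_0^t\beta(s)ds$.
\begin{enumerate}
\item[(i)] If $|\zeta(t)|\le\omega't$, then $|\varphi(t)-e^{-t^2/2+\Psi(t)}|\le C\omega'$ on $(0,T]$, and $d_K(F,\cN)\le C(\omega+\omega'\log(1/\omega))$.
\item[(ii)] If $|\zeta(t)|\le\omega^2t^2$, then $d_K(F,\cN)\le C\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\beta|\le2\omega$ on $(0,1]$ and $|\beta(t)|\le t/4$ on $[1,T]$. So $|\Psi(t)-\Psi(s)|\le1+(t^2-s^2)/8$ for $0\le s\le t\le T$. It follows that
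\[
|e^{-t^2/2+\Psi(t)}-e^{-t^2/2}|\le C\omega(t^{3/2}+t^3)e^{-t^2/4}
\]
and, by variation of constants,
\[
|\varphi(t)-e^{-t^2/2+\Psi(t)}|\le e\int_0^te^{-(t^2-s^2)/4}|\zeta(s)|\,ds .
\]
The last expression is at most $C\omega'(1\wedge t^2)$ in case (i), and at most $C\omega^2t$ in case (ii). Both claims now follow from Esseen's inequality \cite[Section XVI.3]{Fel},
\[
d_K(F,\cN)\le C\int_0^T|\varphi(t)-e^{-t^2/2}|\,\frac{dt}t+\frac CT. \qedhere
\]
\end{proof}

\subsection{Upper bounds}

Set $\omega_n:=n^{-1/2}$ for $\Se$, and put $\beta_1(t):=t+i\E G_1$. We claim that
\begin{equation}\label{beta}
|\beta_1(t)|\le C\omega_n(t^{1/2}+t^2),\qquad0<t\le1/\omega_n .
\end{equation}

The claim implies the upper bounds. For $\Si$ with $\alpha\in[1,3/2]$, apply Lemma~\ref{Lode}(i) to \eqref{ode1}, with $\omega$ a large constant multiple of $\omega_n$. By Lemma~\ref{LG} we may take
\begin{equation}\label{om}
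\omega'=Cn^{-1/2}\quad(\alpha>1),\qquad\omega'=Cn^{-1/2}\sqrt{\log n}\quad(\alpha=1).
\end{equation}
In both cases $\omega'\log(1/\omega)=O(\omega_n)$. For $\Si$ with $\alpha>3/2$, and for $\Se$, the quantity $\mu_3$ is bounded. We then apply Lemma~\ref{Lode}(ii) to \eqref{ode2}, with $\beta=\beta_1+i\E G_2$ and the same choice of $\omega$.

\medskip
\noindent\emph{Proof of \eqref{beta} for $\Se$, and for $\Si$ with $\alpha>1$.} Here $\int\E[D_xF\,U_x]\lambda(dx)=\Var F=1$ by \eqref{covid}. Hence
\begin{align*}
|\beta_1(t)|&=\Big|\int\E\big[(e^{itD_xF}-1-itD_xF)U_x\big]\lambda(dx)\Big|\\
&\le2t\eps^2\int g_1^2\,(1\wedge t\eps g_1)\,d\lambda\le2t(1+t)\,\eps^2\int g_1^2\,(1\wedge\eps g_1)\,d\lambda .
\end{align*}
Using $\varrho(w)\le Cw^{-2\alpha-1}$ and splitting at $w=\sqrt n$, we find that $\eps^2\int g_1^2(1\wedge\eps g_1)d\lambda=O(\omega_n)$. This proves \eqref{beta}.

\medskip
\noindent\emph{Proof of \eqref{beta} for $\Si$ with $\alpha=1$.} We always have $|\E G_1|\le t\eps^2\int g_1^2d\lambda\le Ct$, which suffices for $t\le(\log n)^{-2}$. So let $(\log n)^{-2}\le t\le\log n$.

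Both $D_xF$ and $U_x$ have mean $\eps f(x)$, and $\Var U_x\le\Var D_xF$ by \eqref{Q}. Thus
\begin{align*}
\big|\E[\xi_xU_x]-(e^{it\eps f(x)}-1)\eps f(x)\big|&=\big|\E\big[(e^{itD_xF}-e^{it\eps f(x)})U_x\big]\big|\\
&\le\big(t+t^2\eps|f(x)|\big)\Var D_xF .
\end{align*}
For the inequality, split $U_x$ into its mean and its centred part, and use Taylor's formula to second and first order respectively. By Lemma~\ref{Lint}, the $\lambda$-integral of the right side is $O(t\eps^2n+t^2\eps^3n\log^2n)=O((t+t^2)/\log n)$.

It remains to estimate $i\int(e^{it\eps f}-1)\eps f\,d\lambda$. Put $w_t:=1/(\eps t)=n^{1/2+o(1)}$. The weights above $w_t$ contribute $O(\eps n/w_t)=O(t/\log n)$. For $w\le w_t$ the integrand equals $-t\eps^2f^2+O(t^2\eps^3w^3)$, and the error term contributes $O(t^2\eps^3nw_t)=O(t/\log n)$. By \eqref{f2}, the main term contributes
\[
-t\eps^2n\big(2b^2\log w_t+O(1)\big)=-t\,\frac{\log(n\log n)-2\log t+O(1)}{\log(n\log n)}=-t+O\Big(\frac{t(1+|\log t|)}{\log n}\Big).
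\]
Since $t(1+|\log t|)\le C(t^{1/2}+t^2)$, this proves \eqref{beta}.

\subsection{Lower bounds}

When $\omega_n=n^{-1/2}$, the variable $S$ is integer-valued and has variance $O(n)$. By Chebyshev's inequality it has an atom of mass at least $cn^{-1/2}$. Hence $d_K(F,\cN)\ge cn^{-1/2}$.

It remains to treat $\Si$ with $\alpha\in[1,3/2]$. In this range
\begin{equation}\label{omint}
\omega_n=\Theta\Big(\eps^3n\int_1^{1/\eps}w^{2-2\alpha}dw\Big),\qquad\eps^3n=o(\omega_n).
\end{equation}
Let $t\in(0,1]$. By \eqref{om}, $\omega'=o(\omega_n)$. So Lemma~\ref{Lode}(i) and \eqref{beta} give, uniformly in $t$,
\begin{equation}\label{imphi}
\operatorname{Im}\varphi(t)=e^{-t^2/2}\int_0^t\operatorname{Im}\beta_1(s)\,ds+o(\omega_n),
\end{equation}
where
\[
\operatorname{Im}\beta_1(s)=\int\E\big[(\cos(sD_xF)-1)U_x\big]\lambda(dx).
\]
We replace $D_xF$ by its mean $\eps f(x)$ inside the cosine. Note that $|\cos a-\cos a'|\le|a-a'|\,(1\wedge(|a|+|a'|))$, and that $\|D_xF-\eps f(x)\|_2\le C\eps w_x^{3/4}$ by Lemma~\ref{Lint}. By H\"older's inequality the total error is at most
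\[
C\eps^2n\int_1^\infty w^{7/4}(1\wedge\eps w)\,w^{-2\alpha-1}dw .
\]
This is $o(\omega_n)$, as one sees by splitting at $w=1/\eps$ and comparing with \eqref{omint}. Since $\E U_x=\eps f(x)$, we get
\[
\operatorname{Im}\beta_1(s)=\int\big(1-\cos(s\eps f)\big)(-\eps f)\,d\lambda+o(\omega_n).
\]
The integrand is non-negative where $f\le0$. As $f\le1$, the set where $f>0$ contributes $O(\eps^3n)=o(\omega_n)$. For $C\le w\le c/\eps$, Lemma~\ref{Lmh} gives $bw/2\le-f(w)\le1/\eps$. By \eqref{omint}, these weights contribute at least $cs^2\omega_n$. So \eqref{imphi} yields
\[
\operatorname{Im}\varphi(t)\ge c\,\omega_n,\qquad t\in[\tfrac12,1].
\]

Fix a smooth non-zero $\psi\ge0$ supported in $[\frac12,1]$, and let $h_0(x):=\int\psi(t)\sin(tx)\,dt$. This is an odd Schwartz function, so $\E h_0(\cN)=0$. Integration by parts gives
\[
c\,\omega_n\le\int\psi(t)\operatorname{Im}\varphi(t)\,dt=\E h_0(F)-\E h_0(\cN)\le d_K(F,\cN)\int|h_0'(x)|\,dx .
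\]
This completes the proof of Theorem~\ref{T3}, and with it the proof of Theorem~\ref{T2}. \qed

\begin{thebibliography}{99}

\bibitem{BFM} M.~Bode, N.~Fountoulakis and T.~M\"uller. The probability of connectivity in a hyperbolic model of complex networks. \emph{Random Structures Algorithms} 49 (2016), 65--94.

\bibitem{Fel} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem{FY} N.~Fountoulakis and J.~Yukich. Limit theory for isolated and extreme points in hyperbolic random geometric graphs. \emph{Electron. J. Probab.} 25 (2020). References are to arXiv:1902.03998, version of November 2020.

\bibitem{GPP} L.~Gugelmann, K.~Panagiotou and U.~Peter. Random hyperbolic graphs: degree sequence and clustering. In \emph{Proc. ICALP 2012}, 573--585.

\bibitem{HO} C.~Hirsch and T.~Owada. Limit theorems under heavy-tailed scenario in the age dependent random connection models. arXiv:2409.05226.

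\bibitem{HOT} C.~Hirsch, T.~Owada and R.~Tong. Stable and Fr\'echet limit theorem for subgraph functionals in the hyperbolic random geometric graph. arXiv:2601.12677.

\bibitem{KRT} Z.~Kabluchko, D.~Rosen and C.~Th\"ale. Fluctuations of $\lambda$-geodesic Poisson hyperplanes in hyperbolic space. arXiv preprint, 2022.

\bibitem{Kah} J.-P.~Kahane. \emph{Some Random Series of Functions}, 2nd ed. Cambridge University Press, 1985.

\bibitem{Kri} D.~Krioukov, F.~Papadopoulos, M.~Kitsak, A.~Vahdat and M.~Bogu\~n\'a. Hyperbolic geometry of complex networks. \emph{Phys. Rev. E} 82 (2010), 036106.

\bibitem{LPS} G.~Last, G.~Peccati and M.~Schulte. Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization. \emph{Probab. Theory Related Fields} 165 (2016), 667--723.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

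\bibitem{Man} B.~Mandelbrot. Renewal sets and random cutouts. \emph{Z. Wahrsch. Verw. Gebiete} 22 (1972), 145--157.

\bibitem{OY} T.~Owada and D.~Yogeshwaran. Sub-tree counts on hyperbolic random geometric graphs. \emph{Adv. Appl. Probab.} 54 (2022), 1032--1069.

\bibitem{She} L.~A.~Shepp. Covering the circle with random arcs. \emph{Israel J. Math.} 11 (1972), 328--345.

\bibitem{Tik} A.~N.~Tikhomirov. On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.} 25 (1980), 790--809.

\bibitem{Tra} T.~Trauthwein. Quantitative CLTs on the Poisson space via Skorohod estimates and $p$-Poincar\'e inequalities. arXiv:2212.03782.

\bibitem{TY} T.~Trauthwein and J.~E.~Yukich. Second-order Poincar\'e inequalities and localization on the Poisson space. arXiv:2605.23292.

\end{thebibliography}

\end{document}
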